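\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hur}{\operatorname{Hur}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ueta}{\underline{\eta}}

\title{Principal parts, dimension counts and Mullane's irreducibility theorem for Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mullane showed that a Hurwitz space of degree $d$, genus $g$ covers of $\PP^1$ with at most one non-pure branch point is irreducible once there are $3g+d-1$ simple branch points, or $d-3$ when $g=0$.

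\smallskip\noindent
\textbf{A short proof:} We obtain both bounds from linear algebra and a dimension count. The only facts about curves required beyond the basic theory of covers are the Mittag-Leffler theorem and the irreducibility of $\M_g$.

\smallskip\noindent
\textbf{Extensions:} In genus zero the proof allows any number of non-pure branch points. Combined with period coordinates, it lowers the bound to $3g+d-3$ in every genus.
\end{abstract}

\maketitle

\section{Introduction}

The Hurwitz space $\Hur(\ueta)$ parametrises the connected degree $d$ covers $f:C\longrightarrow\PP^1$ over $\CC$ whose ramification profiles above the branch points form a given unordered collection $\ueta$ of non-trivial partitions of $d$. A partition is \emph{pure} if exactly one of its parts exceeds one, and \emph{simple} if it is $(2,1,\dots,1)$. Throughout, $g$ is the genus of $C$ and $t$ is the number of simple partitions in $\ueta$. Our concern is the number of components, so we assume $\Hur(\ueta)$ is non-empty (see Remark~\ref{nonempty}).

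\subsection{Irreducibility of certain Hurwitz spaces}
Clebsch~\cite{Clebsch} proved irreducibility when all branching is simple. Kluitmann~\cite{Kluitmann} and Natanzon~\cite{Natanzon} allowed one arbitrary branch point, and Kulikov~\cite{Kulikov} allowed any number for covers with monodromy group $S_d$ and $t\geq 3(d-1)$. These results come from the action of the braid group on monodromy representations. Liu and Osserman~\cite{LO} combined group theory with limit linear series to treat pure branching in genus zero. In higher genus even pure branching can give reducible spaces~\cite{CKT}. We give a new proof of the following two statements, which together make up the irreducibility theorem of Mullane~\cite{Mullane}.

\begin{restatable}[Mullane]{thm}{Main}\label{main}
If at most one partition in $\ueta$ is not pure and $t\geq 3g+d-1$, then $\Hur(\ueta)$ is irreducible.
\end{restatable}

\begin{restatable}[Mullane]{thm}{MainZero}\label{mainzero}
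If $g=0$, at most one partition in $\ueta$ is not pure and $t\geq d-3$, then $\Hur(\ueta)$ is irreducible.
\end{restatable}

Mullane places the non-pure fibre above $\infty$ and studies the map that remembers only the curve, the poles and the non-simple critical points. He shows that exactly one component is dominant. The difficulty is to exclude the others, and he does this by induction on $d$, using a compactification of the strata of differentials of the second kind, a divisor class formula, test curves and admissible covers. The base cases come from \cite{Clebsch} and~\cite{LO}.

We keep his forgetful map and his observation that its fibres are linear, and replace the rest by a dimension count. The principal parts of $f$ at its $s$ poles are constrained only by orthogonality to a space $\Omega$ of differentials of the second kind, of dimension $r$ say. A second component can exist only if these $r$ linear equations drop rank by some $h\geq1$ on a locus of codimension at most $h$. But a relation among the equations is a differential in $\Omega$ that vanishes at all $s$ poles. As a differential has finitely many zeros, the codimension is at least $s-r+h$. Finally, the inequality $s>r$ is exactly $t\geq 3g+d-1$.

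The ingredients are classical. The description of a Hurwitz space by principal parts orthogonal to the holomorphic differentials is that of Ekedahl, Lando, Shapiro and Vainshtein~\cite{ELSV}, who have simple branching away from $\infty$. Our count is the usual bound on the dimension of special divisors, applied to a cuspidal curve with dualising sections $\Omega$. Salter~\cite{Salter} argues in the opposite direction, bounding an exceptional locus for strata of differentials by the dimension of a Hurwitz space.

\subsection{Extensions}
In genus zero we remember the non-simple branch points as well, and the conditions become linear in the numerator and denominator of $f$. This interpolation problem and its transversality appear in the computation of genus zero Tevelev degrees by Cela, Pandharipande and Schmitt~\cite[\S4.1]{CPS}; see Cela and Lian~\cite{CL} for Tevelev degrees with ramification. Here it gives the following result, which needs no purity hypothesis and contains Theorem~\ref{mainzero}.

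\begin{restatable}{thm}{Zero}\label{zero}
Let $N$ be the total number of parts greater than one in the non-simple partitions of $\ueta$. If $g=0$ and $t\geq N-3$, then $\Hur(\ueta)$ is irreducible.
\end{restatable}

Theorems~\ref{main}, \ref{mainzero} and~\ref{zero} are proved in Section~\ref{irred}. In Section~\ref{strata}, on which those proofs do not depend, we refine the dimension count by period coordinates.

\begin{restatable}{thm}{Sharp}\label{sharp}
Suppose $\ueta$ consists of a non-simple partition with $s$ parts together with pure partitions. If $t\geq 3g+s-1$, then $\Hur(\ueta)$ is irreducible. In particular, Theorem~\ref{main} holds with $3g+d-3$ in place of $3g+d-1$.
\end{restatable}

\begin{ex}
The monodromy tuples
$$\big((1234),(12)(34),(13),(13),(13)\big)\quad\text{and}\quad\big((1234),(12)(34),(13),(12),(12)\big)$$
give covers of the same type with $d=4$ and $g=1$. They generate groups of order $8$ and $24$, so the covers lie in different components. Here $s=2$ and $t=3g+s-2=3g+d-4$. Hence neither bound in Theorem~\ref{sharp} can be lowered by one in general.
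\end{ex}

\section{Preliminaries}

\subsection{Families of covers}\label{families}
By the Riemann existence theorem, $\Hur(\ueta)$ is a finite unramified cover of the space of configurations of branch points labelled by their partitions. Hence it is smooth, and it is irreducible as soon as it is connected. In a family of covers of type $\ueta$ the monodromy is locally constant, and therefore so is the component of $\Hur(\ueta)$ containing the cover. Composing a cover with an element of the connected group $\mathrm{PGL}_2(\CC)$ does not change this component. To prove irreducibility it thus suffices to find an irreducible variety, carrying locally defined families of covers of type $\ueta$, that accounts for every such cover up to $\mathrm{PGL}_2(\CC)$.

\begin{rem}\label{nonempty}
In Theorems~\ref{main} and~\ref{mainzero} non-emptiness is automatic once $\ueta$ satisfies the Riemann--Hurwitz formula with $g\geq0$. Any such collection that contains the partition $(d)$ is realised~\cite[\S5]{EKS}, and factoring the $d$-cycle into $d-1$ transpositions settles $t\geq d-1$. In genus zero, a collection of at least three partitions is realised if two of them have parts with no common factor and the rest are pure~\cite[Theorem 1.1]{SX}. This settles Theorem~\ref{mainzero} for $d\geq4$, and $d\leq3$ is immediate.
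\end{rem}

\subsection{Families of curves}\label{curves}
For each $g$ we fix a family of smooth projective curves, over an irreducible variety $T$, in which every curve of genus $g$ occurs. We take $\PP^1$ over a point for $g=0$, the Legendre family for $g=1$, and the Hilbert scheme of smooth tricanonical curves for $g\geq2$. The irreducibility of the last is the irreducibility of $\M_g$~\cite{DM}.

\subsection{The Mittag-Leffler theorem}\label{ML}
We use two consequences of Serre duality on a smooth projective curve~\cite[\S18]{Forster}.
\begin{enumerate}
\item Finitely many principal parts of differentials come from a global meromorphic differential with no other poles if and only if their residues sum to zero.
\item Principal parts $p_j$ of functions at finitely many points $q_j$ come from a global meromorphic function with no other poles if and only if $\sum_j\res_{q_j}(p_j\omega)=0$ for every holomorphic differential $\omega$.
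\end{enumerate}
The function in (2) is unique up to an additive constant.

\section{Irreducibility of certain Hurwitz spaces}\label{irred}

\subsection{Arbitrary genus}\label{setup}
Suppose at most one partition in $\ueta$ is not pure. Let $\mu=(m_1,\dots,m_s)$ be a non-simple member of $\ueta$ such that all other members are pure. If all members are simple, let $\mu=(1,\dots,1)$. We will place the profile $\mu$ above $\infty$. Write the remaining non-simple partitions as $(a_i+1,1,\dots,1)$ for $i=1,\dots,n$, and set
$$r:=g+a_1+\dots+a_n.$$
The Riemann--Hurwitz formula $2g-2+2d=(d-s)+\sum a_i+t$ becomes
\begin{equation}\label{RH}
t=3g-2+d+s-r.
\end{equation}

Let $B$ be the variety of tuples $b=(C,q_1,\dots,q_s,x_1,\dots,x_n)$, consisting of a member $C$ of the family over $T$ and $s+n$ distinct points on it. It is open in a fibre power of this family and hence irreducible. To $b$ we attach the divisor $D=\sum m_jq_j$ and two vector spaces:
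\begin{itemize}
\item the space $P_b=H^0(\OO_C(D)/\OO_C)$ of principal parts $p=(p_1,\dots,p_s)$, with $p_j$ of order at most $m_j$ at $q_j$;
\item the space $\Omega_b$ of differentials that are holomorphic away from the $x_i$ and have at each $x_i$ a pole of order at most $a_i+1$ with residue zero.
\end{itemize}
Choose a local coordinate $z_i$ at $x_i$. By \S\ref{ML}(1), for $1\leq k\leq a_i$ there is a differential $\omega_{i,k}$ with principal part $z_i^{-k-1}dz_i$ at $x_i$ and no other pole. The $\omega_{i,k}$ form a basis of $\Omega_b$ modulo the holomorphic differentials. Hence $\dim\Omega_b=r$, while $\dim P_b=d$.

These spaces form vector bundles $P$ and $\Omega$ on $B$, the second being the kernel of a residue map of constant rank. They are paired by
$$\langle p,\omega\rangle:=\sum_{j=1}^s\res_{q_j}(p_j\omega).$$

\begin{lem}\label{equations}
An element $p\in P_b$ is orthogonal to $\Omega_b$ if and only if it is the collection of principal parts of a function $f\in H^0(\OO_C(D))$ with $\ord_{x_i}(df)\geq a_i$ for all $i$.
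\end{lem}

\begin{proof}
By \S\ref{ML}(2), $p$ comes from some $f\in H^0(\OO_C(D))$ if and only if it is orthogonal to the holomorphic differentials. In that case the residue theorem gives
$$\langle p,\omega_{i,k}\rangle=-\res_{x_i}(f\omega_{i,k}),$$
which is minus the coefficient of $z_i^k$ in the Taylor series of $f$. These coefficients vanish for $1\leq k\leq a_i$ exactly when $\ord_{x_i}(df)\geq a_i$.
\end{proof}

On the other side of the pairing, $\omega\in\Omega_b$ is orthogonal to $P_b$ if and only if it \emph{vanishes on $D$}, that is, $\ord_{q_j}(\omega)\geq m_j$ for all $j$. Let $B_h\subset B$ be the locally closed set where the space of such $\omega$ has dimension $h$. Equivalently, the pairing has rank $r-h$ on $B_h$. We give the empty set infinite codimension.

\begin{prop}\label{criterion}
If $\codim B_h>h$ for all $h\geq1$, then $\Hur(\ueta)$ is irreducible.
\end{prop}

\begin{proof}
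Consider the closed subset
$$Y:=\{(b,p)\ |\ \langle p,\omega\rangle=0\text{ for all }\omega\in\Omega_b\}$$
of the total space of $P$, with its reduced structure. It is locally cut out by $r$ equations, so each of its irreducible components has dimension at least $\dim B+d-r$. Its fibres above $B_h$ are vector spaces of dimension $d-r+h$. For $h\geq1$ the part of $Y$ above $B_h$ therefore has dimension less than $\dim B+d-r$. Hence every component meets the part above the open set $B_0$. That part is a vector bundle over an irreducible base, so $Y$ is irreducible.

By Lemma~\ref{equations} each point of $Y$ gives a function $f$, up to an additive constant. Locally on $Y$ these functions can be chosen to vary algebraically. Indeed, if $\pi$ denotes the family of curves over $Y$, the obstruction to lifting $p$ to $\pi_*\OO(D)$ is a section of the vector bundle $R^1\pi_*\OO$, and it vanishes at every point.

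On the open set where each $p_j$ has order exactly $m_j$, the function $f$ is a degree $d$ cover with profile $\mu$ above $\infty$. By Riemann--Hurwitz its branch divisor away from $\infty$ has the form
$$a_1[f(x_1)]+\dots+a_n[f(x_n)]+[w_1]+\dots+[w_t].$$
Let $Y^\circ\subset Y$ be the Zariski open set where, in addition, these $n+t$ points are distinct. The covers given by $Y^\circ$ have type $\ueta$. Conversely, by Lemma~\ref{equations} every cover of type $\ueta$ occurs in $Y^\circ$ once a fibre with profile $\mu$ is moved to $\infty$. As $Y^\circ$ is irreducible, \S\ref{families} gives the result.
\end{proof}

\begin{lem}\label{count}
For all $h\geq1$ we have $\codim B_h\geq s-r+h$.
\end{lem}

\begin{proof}
Fix the point of $T$ and the points $x_i$. Then $\Omega_b$ is a fixed vector space $V$ of dimension $r$, and $q=(q_1,\dots,q_s)$ ranges over an open set $U\subset C^s$. Consider
$$I:=\{(q,[\omega])\in U\times\PP V\ |\ \omega\text{ vanishes on }D\}.$$
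A non-zero differential has finitely many zeros, so $I\longrightarrow\PP V$ has finite fibres and $\dim I\leq r-1$. The fibre of $I\longrightarrow U$ above a point of $B_h$ is $\PP^{h-1}$. Hence $\dim(B_h\cap U)\leq r-h$. This holds for each of the $s$-dimensional fibres $U$ of the map forgetting $q$, and the bound follows.
\end{proof}

\Main*

\begin{proof}
By~\eqref{RH} the hypothesis says $s>r$. Apply Lemma~\ref{count} and Proposition~\ref{criterion}.
\end{proof}

\subsection{Genus zero}
Now let $g=0$ and let $\ueta$ be arbitrary, with non-simple partitions $\eta_1,\dots,\eta_k$. List their parts greater than one as $e_1,\dots,e_N$, with $e_j$ a part of $\eta_{i(j)}$. Riemann--Hurwitz gives
\begin{equation}\label{RH0}
E:=e_1+\dots+e_N=2d-2-t+N.
\end{equation}
Let $A\subset\CC^N\times\CC^k$ be the open set of $(x,y)$ with the $x_j$ distinct and the $y_i$ distinct. For $(x,y)\in A$ consider the linear map
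$$L_{x,y}:\CC[z]_{\leq d}\oplus\CC[z]_{\leq d}\longrightarrow\bigoplus_{j=1}^N\CC[z]/(z-x_j)^{e_j},\qquad (F,G)\longmapsto\big(F-y_{i(j)}G\big)_j$$
between spaces of dimensions $2d+2$ and $E$. If $f=F/G$ has degree $d$, then $(F,G)$ lies in the kernel exactly when $f-y_{i(j)}$ vanishes to order at least $e_j$ at $x_j$ for all $j$.

\begin{lem}\label{surj}
Suppose $E\leq 2d+1$. If the kernel of $L_{x,y}$ contains a pair $(F,G)$ with $F/G$ of degree $d$, then $L_{x,y}$ is surjective.
\end{lem}

\begin{proof}
For any $(F_1,G_1)$ in the kernel and any $j$, the polynomial
$$FG_1-F_1G=(F-y_{i(j)}G)G_1-(F_1-y_{i(j)}G_1)G$$
is divisible by $(z-x_j)^{e_j}$. Hence it lies in the space of multiples of $\prod_j(z-x_j)^{e_j}$ of degree at most $2d$, which has dimension $2d+1-E$. As $F$ and $G$ are coprime and one of them has degree $d$, this polynomial is zero only when $(F_1,G_1)$ is a scalar multiple of $(F,G)$. So the kernel has dimension at most $2d+2-E$, and $L_{x,y}$ has rank $E$.
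\end{proof}

\Zero*

\begin{proof}
By~\eqref{RH0} the hypothesis says $E\leq2d+1$. Over the open subset of $A$ where $L_{x,y}$ is surjective the kernels form a vector bundle, whose total space $W$ is irreducible. On the open subset of $W$ where $f=F/G$ has degree $d$, the branch divisor of $f$ has the form
$$\sum_{j=1}^N(e_j-1)[y_{i(j)}]+[w_1]+\dots+[w_t].$$
Let $W^\circ$ be the Zariski open set where, in addition, $y_1,\dots,y_k,w_1,\dots,w_t$ are distinct. The covers given by $W^\circ$ have type $\ueta$. Conversely, take any cover of type $\ueta$ and choose coordinates in which its ramification points and branch points are finite. By Lemma~\ref{surj} it occurs in $W^\circ$, and \S\ref{families} gives the result.
\end{proof}

\MainZero*

\begin{proof}
By Theorem~\ref{zero} it suffices to show $N\leq d$. Equation~\eqref{RH0} gives $\sum(e_j-1)=2d-2-t\leq d+1$, so $N\leq d$ if some $e_j\geq3$. If all $e_j=2$, then no non-simple partition is pure. Hence there is at most one non-simple partition, and again $N\leq d$.
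\end{proof}

\section{A refinement by strata of differentials of the second kind}\label{strata}

We return to the notation of \S\ref{setup}. Lemma~\ref{count} used that $\omega$ vanishes at each $q_j$, but not that it does so to order $m_j$. To use the multiplicities we recall period coordinates~\cite{Veech}\cite{Boissy}\cite{BCGGM}. Consider a stratum of holomorphic or meromorphic differentials $(C,\omega)$ with fixed orders of zeros and poles, possibly with further marked points. Let $\Sigma$ be the set of zeros and further marked points, and assume it is non-empty. Then the periods of $\omega$ identify the stratum locally, as an orbifold, with an open set in $H^1(C\setminus\{\text{poles}\},\Sigma;\CC)$. The differentials with all residues zero correspond to the subspace $H^1(C,\Sigma;\CC)$, of dimension $2g+|\Sigma|-1$.

\begin{lem}\label{finecount}
If $2g-2+s+n>0$, then $\codim B_h\geq d-r+h$ for all $h\geq1$.
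\end{lem}

\begin{proof}
For the families of \S\ref{curves}, all fibres of $B\longrightarrow\M_{g,s+n}$ have the same dimension. As $B_h$ is the preimage of a locus $M_h\subset\M_{g,s+n}$, it suffices to bound the codimension of $M_h$.

Let $J$ be the space of pairs consisting of a point of $\M_{g,s+n}$ and a non-zero $\omega\in\Omega_b$, up to scale, that vanishes on $D$. Divide $J$ into finitely many pieces according to the orders of $\omega$ at the marked points and at its other zeros. Consider a piece on which exactly $n'$ of the $x_i$ are poles. There $\omega$ has at most $2g-2+\sum a_i+n'$ zeros counted with multiplicity, and at least $d$ of them lie at the $s$ points $q_j$. Let $\Sigma$ consist of the zeros and the $n-n'$ points $x_i$ that are not poles. Then
$$|\Sigma|\leq\Big(2g-2+\sum a_i+n'\Big)-(d-s)+(n-n')=g-2+r+s+n-d.$$
Scaling removes one dimension, since the pointed curve has finitely many automorphisms. So the piece has dimension at most $2g+|\Sigma|-2$, and
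$$\dim J\leq(3g-3+s+n)+r-d-1.$$
The fibres of $J$ above $M_h$ have dimension $h-1$, and hence $\codim M_h\geq d-r+h$.
\end{proof}

\Sharp*

\begin{proof}
Take $\mu$ to be the given partition. If $g=0$ and $s+n\leq2$, then $N\leq2$ and Theorem~\ref{zero} applies. Otherwise Lemma~\ref{finecount} applies. By~\eqref{RH} the hypothesis says $d>r$, so Proposition~\ref{criterion} gives the first claim. For the second, a non-simple partition has $s\leq d-2$ parts, and the case where all partitions are simple is the theorem of Clebsch~\cite{Clebsch}.
\end{proof}

\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM}
M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, Strata of $k$-differentials,
\emph{Algebr. Geom.} {\bf 6} (2019), 196--233.

\bibitem[Bo]{Boissy}
C. Boissy, Connected components of the strata of the moduli space of meromorphic differentials,
\emph{Comment. Math. Helv.} {\bf 90} (2015), 255--286.

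\bibitem[CL]{CL}
A. Cela and C. Lian, Generalized Tevelev degrees of $\PP^1$, arXiv:2111.05880.

\bibitem[CPS]{CPS}
A. Cela, R. Pandharipande and J. Schmitt, Tevelev degrees and Hurwitz moduli spaces, arXiv:2103.14055.

\bibitem[CKT]{CKT}
C. Ciliberto, A. L. Knutsen and S. Torelli, Components of simple and non-simple type of Hurwitz schemes, arXiv:2607.02240.

\bibitem[Cl]{Clebsch}
A. Clebsch, Zur Theorie der Riemann'schen Fl\"achen,
\emph{Math. Ann.} {\bf 6} (1873), 216--230.

\bibitem[DM]{DM}
P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus,
\emph{Publ. Math. IH\'ES} {\bf 36} (1969), 75--109.

\bibitem[EKS]{EKS}
A. Edmonds, R. Kulkarni and R. Stong, Realizability of branched coverings of surfaces,
\emph{Trans. Amer. Math. Soc.} {\bf 282} (1984), 773--790.

\bibitem[ELSV]{ELSV}
T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein, Hurwitz numbers and intersections on moduli spaces of curves,
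\emph{Invent. Math.} {\bf 146} (2001), 297--327.

\bibitem[Fo]{Forster}
O. Forster, Lectures on Riemann surfaces,
\emph{Graduate Texts in Mathematics} {\bf 81}, Springer, 1981.

\bibitem[Klu]{Kluitmann}
P. Kluitmann, Hurwitz action and finite quotients of braid groups,
\emph{Braids (Santa Cruz, 1986), Contemp. Math.} {\bf 78} (1988), 299--325.

\bibitem[Ku]{Kulikov}
Vik. S. Kulikov, Factorization semigroups and irreducible components of Hurwitz space, arXiv:1003.2953.

\bibitem[LO]{LO}
F. Liu and B. Osserman, The irreducibility of certain pure-cycle Hurwitz spaces,
\emph{Amer. J. Math.} {\bf 130} (2008), 1687--1708.

\bibitem[M]{Mullane}
S. Mullane, Strata of differentials of the second kind, positivity and irreducibility of certain Hurwitz spaces,
\emph{Ann. Inst. Fourier} {\bf 72} (2022), 1379--1416; arXiv:1910.07504.

\bibitem[N]{Natanzon}
S. M. Natanzon, Topology of 2-dimensional coverings and meromorphic functions on real and complex algebraic curves,
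\emph{Selecta Math. Soviet.} {\bf 12} (1993), 251--291.

\bibitem[Sa]{Salter}
N. Salter, Fundamental groups of strata of abelian differentials of low codimension, arXiv:2509.25357.

\bibitem[SX]{SX}
J. Song and B. Xu, On rational functions with more than three branch points, arXiv:1510.06291.

\bibitem[V]{Veech}
W. Veech, Moduli spaces of quadratic differentials,
\emph{J. Analyse Math.} {\bf 55} (1990), 117--171.

\end{thebibliography}
\end{document}
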